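\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Ejem}[Theo]{Example}
\newcommand{\convw}{\stackrel{w}{\rightarrow}}
\newcommand{\convp}{\stackrel{p}{\rightarrow}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hg}{\hat\gamma}
\newcommand{\UU}{\mathbb U_n}
\newcommand{\VV}{\mathbb V_m}
\newcommand{\WW}{\mathbb W}

\title{\sc A universal approximation for Galton's rank order statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two arbitrary distributions, we couple Galton's rank order statistic with a binomial proportion whose success probability is the time spent by a Brownian bridge above a Lipschitz function. The error bounds do not depend on the distributions. For samples with sizes of order $n$, the two distribution functions differ by $O(n^{-1/4}\log n)$ at each point of $(0,1)$, and the exponent $1/4$ cannot be improved. We deduce a necessary and sufficient condition for a prescribed rate of convergence, valid for every pair of distributions, and a limit theorem that allows infinite contact sets and contacts of infinite order. When there is no higher order contact at the extremes, the regular variation assumed in this theorem is also necessary for convergence jointly with the quantile process.
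\end{abstract}

\noindent{\it Keywords:} Galton rank order statistic, stochastic dominance, P-P curve, contact set, occupation time, strong approximation, regular variation.

\section{Introduction and main results}

Asked by Darwin to examine the heights of crossed and self-fertilised plants \cite{Darwin}, Galton sorted the two series and compared them rank by rank. His count is an empirical version of the index
$$\gamma(F,G)=\ell\{t\in(0,1):F^{-1}(t)>G^{-1}(t)\},$$
where $\ell$ is Lebesgue measure and $F^{-1},G^{-1}$ are the left-continuous quantile functions of two distribution functions (d.f.'s). The index vanishes exactly when $G$ stochastically dominates $F$. We write $\gamma=\gamma(F,G)$ and $\hg=\gamma(F_n,G_m)$, where $F_n,G_m$ are the empirical d.f.'s of independent samples of sizes $n,m$ from $F,G$.

For $n=m$ and continuous $F=G$, the law of $n\hg$ is uniform on $\{0,\dots,n\}$; see \cite{CF,Hodges}. Gross and Holland \cite{GH} found the limit law of the unnormalized statistic for equal sample sizes and absolutely continuous $F,G$. Unequal sizes were considered in \cite{BN} under $F=G$. Normal limits were obtained in \cite{Alv} for a single crossing and, with semiparametric estimators, in \cite{ZHC} for finitely many.

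The most general results we know of are due to del Barrio, Cuesta-Albertos and Matr\'an \cite{BCM} (see also \cite{BCM18}). They are stated in terms of $F_G=F\circ G^{-1}$ and the contact set $\tilde\Gamma=\{t:F_G(t)=t\}$. These authors show that $\hg$ is strongly consistent precisely when $\ell(\tilde\Gamma)=0$. Their Theorem 1.3 gives the limit law of $\hg-\gamma$ when $F_G$ is Lipschitz and the sample sizes are comparable. Their main distributional result, Theorem 1.7, gives rates and limit laws when there are finitely many contact points, provided that near each such point $t_0$ the function $F_G$ is Lipschitz and $F_G(t)-t\sim C|t-t_0|^r$ on either side. The rate and the limit change with the position, the order and the type of the contacts.

We show here that a single approximation lies behind these different behaviours, and that it holds with no assumption on $F$ and $G$.

\subsection{Main results}

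Set
$$L=n+m,\qquad \lambda=\frac nL,\qquad N=\frac{nm}{L}.$$
We realize the samples as $F^{-1}(U_i)$ and $G^{-1}(V_j)$, for independent uniform samples with empirical quantile functions $\UU$ and $\VV$, and we put $D_{n,m}=\sqrt N(\UU-\VV)$. The completed P-P curve is
$$\mathcal C=\{(u,v)\in[0,1]^2:F_G(v-)\le u\le F_G(v+)\},\qquad F_G(0-):=0,\quad F_G(1+):=1.$$
For each $s\in[0,1]$ it has exactly one point $(u(s),v(s))$ on the line $\lambda u+(1-\lambda)v=s$. We call
$$\phi_\lambda(s)=u(s)-v(s)$$
the \emph{contact function}. For continuous d.f.'s, $\phi_\lambda=(F-G)\circ(\lambda F+(1-\lambda)G)^{-1}$. Unlike $F_G$, the contact function is always Lipschitz. Moreover $\gamma=\ell\{\phi_\lambda<0\}$.

Let $B$ be a Brownian bridge and $\zeta_1,\dots,\zeta_L$ a uniform sample independent of $B$. Define
$$\Theta=\ell\{s:B(s)>\sqrt N\phi_\lambda(s)\},\qquad
\beta=\frac1L\#\{i:B(\zeta_i)>\sqrt N\phi_\lambda(\zeta_i)\}.$$
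Given $B$, the variable $L\beta$ is binomial with parameters $L$ and $\Theta$. Write $\psi(w)=\log(2+w)/\sqrt w$.

\begin{Theo}\label{main}
There is an absolute constant $C$ with the following property. For all $n,m$, the two uniform samples and $(B,\zeta_1,\dots,\zeta_L)$ can be defined on one probability space so that, for all d.f.'s $F$ and $G$:
\begin{itemize}
\item[(a)] if $0<\delta\le1$ and $f:\mathbb R\to[0,1]$ is nondecreasing and $(1/\delta)$-Lipschitz, then
$$E|f(\hg)-f(\beta)|\le C\psi(N\delta);$$
\item[(b)] for every $x\in(0,1)$,
$$E\big|I_{\{\hg\le x\}}-I_{\{\beta\le x\}}\big|\le C\psi\Big(N\sqrt{x(1-x)/L}\Big).$$
\end{itemize}
In this construction $\|D_{n,m}-B\|_\infty\convp0$ as $n,m\to\infty$.
\end{Theo}

For comparable sample sizes and fixed $x$, part (b) gives
$$\sup_{F,G}|P(\hg\le x)-P(\beta\le x)|=O(n^{-1/4}\log n),$$
uniformly for $x$ in compact subsets of $(0,1)$. The exponent is the best possible.

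\begin{Prop}\label{sharp}
There is $c>0$ such that, for large $n$ and $m=2n$, some continuous $F,G$ and some $x\in[\frac14,\frac34]$ satisfy
$|P(\hg\le x)-P(\beta\le x)|\ge c\,n^{-1/4}(\log n)^{-1/2}$.
\end{Prop}

One observation in the smaller sample has weight of order $1/N$. At every larger scale, the asymptotic theory of $\hg$ reduces to that of a Gaussian functional. Below, $Z$ is a standard normal variable independent of everything else. Joint convergence with a process refers to its finite-dimensional distributions.

\begin{Theo}\label{transfer}
Let $n,m\to\infty$ along any sequence, and allow $F,G$ to depend on $(n,m)$. Let $b=b_{n,m}\in[0,1]$ and $a=a_{n,m}>0$, with $Na\to\infty$. If one of
$$\frac{\hg-b}{a},\qquad \frac{\Theta-b+\sqrt{b(1-b)/L}\;Z}{a}$$
converges in law, then so does the other, to the same limit. The same is true for joint convergence with $D_{n,m}$ and with $B$, respectively.
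\end{Theo}

A first consequence is that both hypotheses of \cite[Theorem 1.3]{BCM} can be dropped.

\begin{Coro}\label{nolip}
For arbitrary fixed $F,G$, as $n,m\to\infty$ in any manner,
$$\hg-\gamma\convw\ell\{t\in\tilde\Gamma:B(t)>0\}.$$
\end{Coro}

In the remaining results $F,G$ are fixed, and $(n,m)$ runs through a sequence such that
\begin{equation}\label{seq}
N\to\infty,\qquad\lambda\to\lambda_0\in(0,1),\qquad\text{the ratio of consecutive values of $N$ tends to }1.
\end{equation}
The last condition is used only to prove necessity. Put $\phi=\phi_{\lambda_0}$ and $\sigma(s)=\sqrt{s(1-s)}$, and let $\varrho(s,t)>0$ be the correlation of $B(s)$ and $B(t)$. We measure the amount of near contact by
$$A_\ep=\{s\in(0,1):|\phi(s)|\le\ep\sigma(s)\},\qquad
\omega(\ep)=\Big(\int_{A_\ep}\int_{A_\ep}\varrho(s,t)\,ds\,dt\Big)^{1/2}.$$
A \emph{gauge} is a bounded nondecreasing function $a:(0,\infty)\to(0,\infty)$ with $a(2\ep)=O(a(\ep))$ and $\ep^2=O(a(\ep))$ as $\ep\to0$. We call the extremes \emph{transversal} if $|\phi|/\sigma^2$ is bounded away from zero near $0$ and near $1$.

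\begin{Theo}\label{rates}
Let $F,G$ be arbitrary, assume \eqref{seq}, and let $a$ be a gauge.
\begin{itemize}
\item[(i)] There are constants $b_{n,m}$ with $\hg-b_{n,m}=O_P(a(N^{-1/2}))$ if and only if $\omega(\ep)=O(a(\ep))$. In that case one can take $b_{n,m}=E\Theta$. Hence $\hg-\gamma=O_P(a(N^{-1/2}))$ if and only if, in addition, $E\Theta-\gamma=O(a(N^{-1/2}))$.
\item[(ii)] If the extremes are transversal, then $\hg-\gamma=O_P(a(N^{-1/2}))$ if and only if $\ell(A_\ep)=O(a(\ep))$.
\item[(iii)] $N(\hg-\gamma)$ is tight if and only if $\inf_{(0,1)}|\phi|/\sigma^2>0$.
\end{itemize}
\end{Theo}

We turn to explicit limit laws. Let $a$ be a gauge which is regularly varying at $0$ with index $\alpha\ge0$ and satisfies $a(\ep)/\ep^2\to\infty$. Our condition on the inner contacts is the following.
\begin{itemize}
\item[(I)] As $\ep\to0$, the measures
$$\frac{\ell(\,\cdot\,\cap\{0\le\phi<\ep\})}{a(\ep)}\quad\text{and}\quad\frac{\ell(\,\cdot\,\cap\{-\ep\le\phi<0\})}{a(\ep)}$$
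converge vaguely on $(0,1)$ to Radon measures $\nu_+$ and $\nu_-$, and
$\ep\sqrt{\lambda_0(1-\lambda_0)\gamma(1-\gamma)}/a(\ep)\to\kappa\in[0,\infty)$.
\end{itemize}
For the extremes, write $\phi^0(s)=\phi(s)$ and $\phi^1(s)=\phi(1-s)$. Let $W_0,W_1$ be Brownian motions such that $B,Z,W_0,W_1$ are independent. For $e\in\{0,1\}$ we consider two possibilities.
\begin{itemize}
\item[(E1)] $\lim_{\eta\to0}\limsup_{\ep\to0}\ell\{s\in A_\ep:|s-e|<\eta\}/a(\ep)=0$. We then set $T_e=0$.
\item[(E2)] Near $0$, the function $\phi^e$ has constant sign and $|\phi^e|$ is regularly varying with index $r\ge1$. Also $\alpha=2/(2r-1)$ and $\phi^e(a(\ep))/(\ep\sqrt{a(\ep)})\to c_e\in\mathbb R\setminus\{0\}$. We then set
$$T_e=\sgn(c_e)\,\ell\{y>0:W_e(y)>|c_e|y^r\}.$$
\end{itemize}

\begin{Theo}\label{limit}
Assume \eqref{seq} and (I), and suppose that each extreme satisfies (E1) or (E2). Then, with the convention $0^0=0$,
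\begin{equation}\label{law}
\frac{\hg-\gamma}{a(N^{-1/2})}\convw\int (B^+)^\alpha d\nu_+-\int (B^-)^\alpha d\nu_-+\kappa Z+T_0+T_1,
\end{equation}
jointly with the convergence of $D_{n,m}$ to $B$. All the terms in the limit are a.s.\ finite.
\end{Theo}

Finitely supported $\nu_\pm$ and a pure power $a$ give every case of \cite[Theorem 1.7]{BCM} whose rate is slower than $1/N$; see Example \ref{regular}. Theorem \ref{limit} also covers Cantor contact sets and contacts of infinite order, and it requires no continuity of $F_G$.

Transversal extremes satisfy (E1), and for them the theorem has a converse. It is similar in spirit to Smirnov's description of the limit laws of central order statistics \cite{Smirnov}.

\begin{Theo}\label{converse}
Assume \eqref{seq} and that the extremes are transversal. Suppose that $Na_{n,m}\to\infty$ and that $(\hg-\gamma)/a_{n,m}$ converges in law, jointly with $D_{n,m}$, to a variable which is not a.s.\ zero. Then $a_{n,m}\sim a(N^{-1/2})$ for a regularly varying gauge $a$ of index $\alpha\in[0,1]$, and the limit has the form \eqref{law} with $T_0=T_1=0$.

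If $\alpha>0$, condition (I) holds. If $\alpha=0$, the sum of the two measures in (I) converges, as does the total mass of each, and this weaker condition is also sufficient.
\end{Theo}

Three points are not settled here. A factor $(\log n)^{3/2}$ separates Theorem \ref{main}(b) from Proposition \ref{sharp}. We do not know whether Theorem \ref{converse} has an analogue without joint convergence or without transversality. Finally, we give no new limit laws at the scale $1/N$. That scale is characterized by Theorem \ref{rates}(iii), and regular contacts there are treated in \cite[Theorem 1.6]{BCM}.

\subsection{Organization of the paper}

Section \ref{S2} collects the properties of the contact function. Section \ref{S3} proves Theorems \ref{main} and \ref{transfer}, Corollary \ref{nolip} and Proposition \ref{sharp}. The main observation is that $\hg$ and $\beta$ are the times spent in one monotone region by two planar paths, and that both paths are close to the same Gaussian path. Section \ref{S4} proves Theorems \ref{rates}--\ref{converse} and ends with examples. The Appendix derives the strong approximation we need from a theorem of Zaitsev \cite{Z98}.

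Several ideas come from earlier work. The reduction to uniform quantile processes through $F_G$, followed by strong approximation, is taken from \cite{BCM}. The pooled scale is classical for rank statistics \cite{PS}, and the Lipschitz parametrization of a monotone graph goes back to Minty \cite{Minty}. Approximations that improve near the extremes originate in \cite{CCHM}. Controlling a change of boundary by a Cameron--Martin shift is a known device in boundary crossing problems; see \cite{NFK}.

\subsection{Notation}

We write $\Phi$ for the standard normal d.f., $\bar\Phi=1-\Phi$, $x^\pm$ for positive and negative parts, $I_A$ for an indicator, and $t^*=\min(t,1-t)$. Convergence in law and in probability are denoted by $\convw$ and $\convp$. The positive constants $c,C$ may change from line to line. They are absolute in Section \ref{S3} and in the Appendix. Elsewhere they may depend on $F$, $G$, $\lambda_0$ and the gauge.

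\section{The P-P curve and the contact function}\label{S2}

The set $\mathcal C$ is a compact arc from $(0,0)$ to $(1,1)$, of zero area, along which both coordinates are nondecreasing. Hence $\lambda u+(1-\lambda)v$ maps it bijectively onto $[0,1]$, and
$$u(s)=s+(1-\lambda)\phi_\lambda(s),\qquad v(s)=s-\lambda\phi_\lambda(s)$$
are nondecreasing. It follows that all slopes of $\phi_\lambda$ lie in $[-1/(1-\lambda),1/\lambda]$. Since $\phi_\lambda(0)=\phi_\lambda(1)=0$, this remains true after extending $\phi_\lambda$ by zero to $\mathbb R$. Define
$$R(u,v)=u-v-\phi_\lambda(\lambda u+(1-\lambda)v),\qquad (u,v)\in\mathbb R^2.$$

\begin{Lemm}\label{geometry}
The function $R$ is nondecreasing in $u$ and nonincreasing in $v$, and
\begin{equation}\label{repr}
\hg=\ell\{t:R(\UU(t),\VV(t))>0\}\quad\text{a.s.}
\end{equation}
The sign of $\phi_\lambda(s)$ does not depend on $\lambda$. The zero set of $\phi_\lambda$ in $[0,1]$ is $\{s:(s,s)\in\mathcal C\}$ and differs from $\tilde\Gamma$ by a countable set. Also $\gamma=\ell\{\phi_\lambda<0\}$.
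\end{Lemm}

\begin{proof}
Monotonicity follows from the bounds on the slopes. Take $(u,v)\in(0,1)^2$ and $s=\lambda u+(1-\lambda)v$. Then
$$u-u(s)=(1-\lambda)R(u,v),\qquad v-v(s)=-\lambda R(u,v).$$
Thus $R(u,v)=0$ exactly when $(u,v)\in\mathcal C$. If $R(u,v)>0$, then $F_G(v)\le F_G(v(s)-)\le u(s)<u$. Likewise $R(u,v)<0$ implies $F_G(v)>u$.

Now $F^{-1}(u)>G^{-1}(v)$ is equivalent to $u>F_G(v)$, and a.s.\ no pair $(U_i,V_j)$ lies on $\mathcal C$. This gives \eqref{repr}. For the other claims use $R(s,s)=-\phi_\lambda(s)$, and note that at continuity points of $F_G$ the condition $(s,s)\in\mathcal C$ means $F_G(s)=s$.
\end{proof}

Changing $\lambda$ only reparametrizes the contact function. Indeed, by definition,
\begin{equation}\label{repar}
\phi_\lambda\circ\tau=\phi,\qquad\text{where }\tau(s)=s+(\lambda-\lambda_0)\phi(s).
\end{equation}
The map $\tau$ is an increasing bijection of $[0,1]$ whose slopes lie between $\lambda/\lambda_0$ and $(1-\lambda)/(1-\lambda_0)$. As $\lambda\to\lambda_0$, these slopes tend uniformly to $1$, and so do $\tau(s)/s$ and $(1-\tau(s))/(1-s)$. Let $A^\lambda_\ep$ and $\omega_\lambda$ be defined with $\phi_\lambda$ in place of $\phi$. For $\lambda$ close to $\lambda_0$ and all $\ep,\eta>0$, a change of variables gives
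\begin{equation}\label{compare}
\omega_\lambda(\ep)\le2\omega(2\ep),\quad \omega(\ep)\le2\omega_\lambda(2\ep),\quad
\ell(A_\ep^\lambda\cap(0,\eta))\le2\ell(A_{2\ep}\cap(0,2\eta)),
\end{equation}
and similarly near $1$.

\begin{Lemm}\label{thick}
If $s\in A_\ep$ and $\sigma(s)\ge\ep$, then $\omega(2\ep)\ge c\ep\sigma(s)$. Moreover, for every $\ep>0$,
$$\ep^2\ell(A_\ep)\le C\big(\omega(2\ep)^2+\ep^4\big).$$
\end{Lemm}

\begin{proof}
Let $J$ be the interval with centre $s$ and radius $c\ep\sigma(s)$, which is at most $c\sigma^2(s)$. For small $c$ we have $\varrho\ge\frac12$ on $J\times J$, and $J\subset A_{2\ep}$ because $\phi$ is Lipschitz. This proves the first claim. It also shows that $\int_{A_{2\ep}}\varrho(s,t)dt\ge c\ep^2$. Integrate over $s\in A_\ep\cap\{\sigma\ge\ep\}$ and use $\ell\{\sigma<\ep\}\le4\ep^2$ to get the second.
\end{proof}

\section{Approximation of Galton's rank order statistic}\label{S3}

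\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the coupling.} Apply Lemma \ref{strong} in the Appendix with $K=L$. We obtain the sample $(\zeta_i)$, its quantile function $\WW$, and the bridges $B,B',B''$. The bridges
$$B_1=\sqrt\lambda B'+\sqrt{1-\lambda}B'',\qquad B_2=\sqrt{1-\lambda}B'-\sqrt\lambda B''$$
are independent. With $K=n$, the same lemma couples a uniform sample with a bridge approximating its quantile process. Draw $(U_i)$ from the conditional law of that sample given that the bridge equals $B_1$. Using independent randomization, draw $(V_j)$ in the same way from $B_2$, with $K=m$. The two samples are then independent, and the construction does not involve $F$ or $G$.

Consider also the path
$$\mathbb U'=\WW+(1-\lambda)\frac{B(\WW)}{\sqrt N},\qquad \mathbb V'=\WW-\lambda\frac{B(\WW)}{\sqrt N}.$$
Since $R(\mathbb U',\mathbb V')=B(\WW)/\sqrt N-\phi_\lambda(\WW)$, we have
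\begin{equation}\label{repr2}
\beta=\ell\{t:R(\mathbb U'(t),\mathbb V'(t))>0\}.
\end{equation}
Furthermore,
\begin{align*}
\sqrt n(\mathbb U'(t)-t)&=\sqrt\lambda\,\sqrt L(\WW(t)-t)+\sqrt{1-\lambda}\,B(\WW(t)),\\
\sqrt m(\mathbb V'(t)-t)&=\sqrt{1-\lambda}\,\sqrt L(\WW(t)-t)-\sqrt\lambda\,B(\WW(t)).
\end{align*}
Each $K\in\{n,m,L\}$ is at least $N$, and $\log(K/N)/\sqrt K\le1/\sqrt N$. So for $1\le z\le\log N$, Lemma \ref{strong} gives an event $\Omega_0$, with $P(\Omega_0^c)\le Ce^{-z}$, on which both $(\mathbb U,\mathbb V)=(\UU,\VV)$ and $(\mathbb U,\mathbb V)=(\mathbb U',\mathbb V')$ satisfy
\begin{equation}\label{band}
|\sqrt n(\mathbb U(t)-t)-B_1(t)|+|\sqrt m(\mathbb V(t)-t)-B_2(t)|\le C\frac{z+\log(2+Nt^*)}{\sqrt N}
\end{equation}
for all $t\in(0,1)$. Taking $z=\log N$ shows that $\|D_{n,m}-B(\WW)\|_\infty\convp0$. The last assertion of the theorem follows from the uniform continuity of $B$.

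\medskip
\emph{Step 2: monotone bounds.} For part (b), set $\delta=\sqrt{x(1-x)/L}$. In both parts put $w=N\delta\le N$. We may assume that $w$ exceeds a large absolute constant, since otherwise the claims are trivial. Take $z=\log w$, so that $P(\Omega_0^c)\le C/w$. Let $r_*$ be the power of $\frac12$ with $\sqrt w\le Nr_*<2\sqrt w$. Then
$$1/L\le r_*\le2\delta/\sqrt w.$$

For each power $r$ of $\frac12$ in $[r_*,\frac14]$, consider the trapezoidal function which vanishes outside $[r/2,3r]$ and equals $C_1\log(Nr)/\sqrt N$ on $[r,2r]$. Consider also its reflection about $\frac12$. List all these functions as $h_1,\dots,h_J$, with scales $r_j$ and supporting intervals $I_j$, and put $h=\sum_jh_j$. Since $z\le2\log(Nr_j)$, we can choose the absolute constant $C_1$ so that $h$ dominates the right side of \eqref{band} on $[r_*,1-r_*]$.

For a continuous function $g$, let
$$\Psi(g)=\ell\Big\{t\in[r_*,1-r_*]:R\Big(t+\frac{B_1(t)+g(t)}{\sqrt n},\,t+\frac{B_2(t)-g(t)}{\sqrt m}\Big)>0\Big\}.$$
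Put $\Psi_j=\Psi(-h+2h_1+\dots+2h_j)$ for $0\le j\le J$. By Lemma \ref{geometry}, $\Psi_0\le\dots\le\Psi_J$. By \eqref{repr}, \eqref{repr2} and \eqref{band},
\begin{equation}\label{sandwich}
\hg,\ \beta\in[\Psi_0,\Psi_J+2r_*]\quad\text{a.s.\ on }\Omega_0.
\end{equation}

\emph{Step 3: one shift at a time.} Condition on the values of $B_1,B_2$ outside the interior of $I_j$. The times outside $I_j$ contribute the same known amount $O_j$ to $\Psi_{j-1}$ and $\Psi_j$. So both variables lie in $[O_j,O_j+3r_j]$.

On $I_j$, the processes $B_1,B_2$ are conditionally independent Brownian bridges with given endpoints. We pass from $\Psi_{j-1}$ to $\Psi_j$ by adding $(2h_j,-2h_j)$ to them, and $h_j$ vanishes at the endpoints of $I_j$. A shift with Cameron--Martin norm $d$ changes a Gaussian law by $2\Phi(d/2)-1\le d$ in total variation. Hence the conditional laws of $\Psi_{j-1}$ and $\Psi_j$ are at total variation distance at most
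$$d_j:=\Big(8\int (h_j')^2\Big)^{1/2}\le C\frac{\log(Nr_j)}{\sqrt{Nr_j}}.$$
For every bounded nondecreasing $f$ we conclude that
\begin{equation}\label{key}
Ef(\Psi_J)-Ef(\Psi_0)\le\sum_jd_j\,E[f(O_j+3r_j)-f(O_j)].
\end{equation}
Each dyadic scale occurs twice, so summing over the scales gives
\begin{equation}\label{sums}
\theta:=\sum_jd_j\le Cw^{-1/4}\log w,\qquad\sum_jd_j\min(1,r_j/\delta)\le C\psi(w).
\end{equation}
For $f$ as in (a), relations \eqref{sandwich}--\eqref{sums} yield
$$E|f(\hg)-f(\beta)|\le P(\Omega_0^c)+\frac{2r_*}\delta+\sum_jd_j\min(1,3r_j/\delta)\le C\psi(w).$$

\emph{Step 4: proof of (b).} By Stirling's formula, any binomial law with $L$ trials gives mass at most $\sqrt{L/(i(L-i))}$ to an integer $0<i<L$. Since $\delta/(x(1-x))=1/(L\delta)\le1/w$, it follows that $P(\beta=i/L)\le C/(L\delta)$ whenever $|i/L-x|\le18\delta$. Define
$$\pi(y)=P(\Psi_0\le y<\Psi_J),\qquad H(y,r)=\{\Psi_0\le y+r,\ \Psi_J>y-r\}.$$
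On $H(y,r)\cap\Omega_0$, either $\Psi_0\le y+r<\Psi_J$, or $\Psi_0\le y-r<\Psi_J$, or else \eqref{sandwich} forces $|\beta-y|\le r+2r_*$. Therefore, for $|y-x|\le9\delta$ and $r_*\le r\le3\delta$,
\begin{equation}\label{H}
P(H(y,r))\le\pi(y+r)+\pi(y-r)+Cr/\delta+C/w.
\end{equation}
On the other hand, \eqref{key} with $f=I_{(y,\infty)}$ gives $\pi(y)\le\sum_jd_jP(H(y,3r_j))$. Bound these probabilities by \eqref{H} when $r_j\le\delta$, and by $1$ otherwise. With $\pi_i=\sup\{\pi(y):|y-x|\le3i\delta\}$ we obtain from \eqref{sums}
$$\pi_i\le C\psi(w)+2\theta\pi_{i+1},\qquad i=1,2,3.$$
Since $\pi_4\le1$, $\theta\le C$ and $\theta^3\le C\psi(w)$, this shows that $\pi_1\le C\psi(w)$. Finally, if $\Omega_0$ occurs and exactly one of $\hg,\beta$ is at most $x$, then $H(x,2r_*)$ occurs. One more use of \eqref{H} proves (b).
\end{proof}

\begin{Lemm}\label{tight}
Let $n,m\to\infty$, $b=b_{n,m}\in[0,1]$ and $a=a_{n,m}$, with $\liminf Na>0$. If one of $(\hg-b)/a$ and $(\beta-b)/a$ is tight, then so are the other and $(\Theta-b)/a$. If also $Na\to\infty$, then $(\hg-\beta)/a\convp0$ in the coupling of Theorem \ref{main}.
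\end{Lemm}

\begin{proof}
Apply Theorem \ref{main}(a) to the function that rises linearly from $0$ to $1$ on $[b+Ma,b+2Ma]$. This gives
$$P(\hg\ge b+2Ma)\le P(\beta>b+Ma)+C\psi(MNa),$$
an inequality which is trivial if $Ma>1$. The same holds for lower tails, and with $\hg$ and $\beta$ exchanged. A median of a binomial law lies within distance $1$ of its mean \cite{KB}, so
$$P(|\Theta-b|>y+1/L)\le2P(|\beta-b|>y).$$
These bounds prove the claims on tightness. For the last claim, apply Theorem \ref{main}(a) to the function that rises linearly on $[b-Ma,b+Ma]$, for fixed large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Under either hypothesis $(\Theta-b)/a$ is tight, by Lemma \ref{tight} or by the symmetry of $Z$. Given $B$, the variable $(\beta-\Theta)/a$ is a sum of $L$ centred i.i.d.\ terms bounded by $1/(La)\to0$. Its conditional variance is
$$v=\frac{\Theta(1-\Theta)}{La^2}=\frac{b(1-b)}{La^2}+O_P\Big(\frac1{La}\Big).$$
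For fixed $t$, its conditional characteristic function is $\exp\{-\frac12t^2v(1+O(1/(La)))\}$. This differs from $e^{-t^2v/2}$ by $o(1)$, uniformly in $v$. Hence the characteristic functions of $(\beta-b)/a$ and $(\Theta-b+\sqrt{b(1-b)/L}\,Z)/a$, each taken jointly with finitely many values of $B$, differ by $o(1)$. Lemma \ref{tight} and the last assertion of Theorem \ref{main} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nolip}]
If $(s,s)\notin\mathcal C$, then $|\phi_\lambda(s)|=|u(s)-s|+|v(s)-s|$ is at least the distance from $(s,s)$ to $\mathcal C$, for every $\lambda$. Thus $\sqrt N|\phi_\lambda(s)|\to\infty$. For a fixed bridge $B$, Lemma \ref{geometry} and bounded convergence give $\Theta\to\gamma+\ell\{t\in\tilde\Gamma:B(t)>0\}$. Now use Theorem \ref{transfer} with $a=1$ and $b=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $\lambda=\frac13$ and $N=2n/3$. Put $\delta=n^{-1/2}$ and $d=\sqrt{\delta/(12\pi n)}$, so that $d$ has order $n^{-3/4}$. Choose continuous $F,G$ with $F_G(v)=v$ on $(0,\delta]$ and $F_G(v)=\frac12$ on $(\delta,1)$. We compare the means of $\hg$ and $\beta$.

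Outside an event of exponentially small probability,
\begin{equation}\label{split}
\hg=\ell\{\UU>\tfrac12\}+\ell\{\VV\le\delta,\ \UU>\VV\}.
\end{equation}
The first term has mean $\frac12$. The second compares $V_{(j)}$ with $U_{(\lceil j/2\rceil)}$. Conditioning on $V_1=v$, we find that its mean is $\int_0^\delta P(K_v'\ge2K_v)dv$, where $K_v,K'_v$ are independent binomial variables with parameters $(n,v)$ and $(m-1,v)$.

Replacing $K_v,K'_v$ by Poisson variables with means $y=nv$ and $2y$ changes this probability by $O(v)$. The difference $K_v'-2K_v$ then has span $1$, mean $0$, variance $6y$ and third cumulant $-6y$. The one-term Edgeworth expansion for lattice sums holds uniformly at midpoints of the lattice \cite[XVI.4, Theorem 2]{Feller}. Evaluated at $-\frac12$, it shows that this difference is nonnegative with probability
$$\frac12+\frac{\frac12+\frac16+o(1)}{\sqrt{12\pi y}},\qquad y\to\infty.$$
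(For noninteger $y$, condition on the independent summand corresponding to $y-\lfloor y\rfloor$, which is centred and has bounded variance.) Integrating over $v$ gives
$$E\hg=\tfrac12+\tfrac\delta2+(\tfrac43+o(1))d.$$

The contact function equals $0$, $3(s-\delta)$, $\frac32(\frac12-s)$ and $-3(1-s)$ on four consecutive intervals, with breakpoints $\delta$, $\frac16+\frac{2\delta}3$ and $\frac56$. In $E\beta=\int\bar\Phi(\sqrt N\phi_\lambda/\sigma)$, the first interval contributes $\delta/2$. By dominated convergence, the second contributes
$$(1+o(1))\frac{\sqrt\delta}{3\sqrt N}\int_0^\infty\bar\Phi(y)dy=(1+o(1))d.$$
The other two contribute $\frac12+O(1/n)$, by symmetry about $\frac12$ and because $\int_0^1\bar\Phi(3\sqrt{Ns})ds=O(1/n)$. Hence $E\hg-E\beta\sim d/3$.

By \eqref{split}, Hoeffding's inequality and the Gaussian tail of $\|B\|_\infty$, both $\hg$ and $\beta$ lie within $\eta=C\sqrt{\log n/n}$ of $\frac12$ with probability $1-O(1/n)$. Thus
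$$(\tfrac13+o(1))d=\int_{1/2-\eta}^{1/2+\eta}[P(\beta\le x)-P(\hg\le x)]dx+O(1/n),$$
and the result follows.
\end{proof}

\section{Rates of convergence and limit laws}\label{S4}

In this section we assume \eqref{seq} and write
$$\ep_N=N^{-1/2},\qquad\tilde B=B/\sigma,\qquad y_N=\phi_\lambda/(\ep_N\sigma).$$
Then
\begin{equation}\label{integral}
\Theta-\gamma=\int_0^1\big(I_{\{\tilde B(s)>y_N(s)\}}-I_{\{y_N(s)<0\}}\big)ds.
\end{equation}
The integrand is nonzero with probability $\bar\Phi(|y_N(s)|)$. For $p>0$,
\begin{equation}\label{layers}
\bar\Phi(|y_N|)^p\le\sum_{j\ge1}\bar\Phi(j-1)^pI_{A^\lambda_{j\ep_N}}.
\end{equation}
Every gauge satisfies $a(j\ep)\le Cj^Ca(\ep)$ for all $j\ge1$ and $\ep>0$. We also use Gebelein's inequality \cite{Geb}: the correlation between a square integrable function of $\tilde B(s)$ and one of $\tilde B(t)$ is at most $\varrho(s,t)$ in absolute value.

\begin{proof}[Proof of Theorem \ref{rates}]
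\emph{Sufficiency in (i).} The expression $\|q\|_\varrho=(\iint q(s)q(t)\varrho(s,t)\,ds\,dt)^{1/2}$ is the standard deviation of $\int q\tilde B$. It is therefore a seminorm, and it is monotone on nonnegative functions. Gebelein's inequality, \eqref{layers} and \eqref{compare} give
$$\sqrt{\Var\Theta}\le\big\|\bar\Phi(|y_N|)^{1/2}\big\|_\varrho\le\sum_j\bar\Phi(j-1)^{1/2}\omega_\lambda(j\ep_N)\le Ca(\ep_N).$$
Next, $E(\beta-\Theta)^2\le\ep_N^2E[\Theta(1-\Theta)]$. If $\phi$ has a zero in $(0,1)$, then $\ep=O(a(\ep))$ by Lemma \ref{thick}, and this bound is $O(a(\ep_N)^2)$. Otherwise $\gamma\in\{0,1\}$, so $\Theta(1-\Theta)\le|\Theta-\gamma|$. In that case the second part of Lemma \ref{thick} gives
$$E(\beta-\Theta)^2\le2\sum_j\bar\Phi(j-1)\,\ep_N^2\,\ell(A_{2j\ep_N})\le Ca(\ep_N)^2.$$
Thus $(\beta-E\Theta)/a(\ep_N)$ is tight, and Lemma \ref{tight} applies.

\medskip
\emph{Necessity in (i).} We may take $b_{n,m}\in[0,1]$. By Lemma \ref{tight}, $(\Theta-b_{n,m})/a(\ep_N)$ is tight. Write $A=A^\lambda_{\ep_N}$ and $\omega_N=\omega_\lambda(\ep_N)$; this is positive because $\phi_\lambda$ is Lipschitz and vanishes at $0$. The variable $\xi=\omega_N^{-1}\int_A\tilde B$ is standard normal. The function $g(s)=E[\xi\tilde B(s)]$ takes values in $[0,1]$, and $\int_Ag=\omega_N$.

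The law of $\tilde B+g$ has density $e^{\xi-1/2}$ with respect to that of $\tilde B$, and this density has second moment $e$. By the Cauchy--Schwarz inequality, $\Theta'=\ell\{\tilde B+g>y_N\}$ also satisfies $\Theta'-b_{n,m}=O_P(a(\ep_N))$. Consequently
$$\Upsilon:=\ell\{s\in A:y_N(s)-g(s)<\tilde B(s)\le y_N(s)\}\le\Theta'-\Theta=O_P(a(\ep_N)).$$
Since $|y_N|\le1$ on $A$, we have $E\Upsilon\ge\Phi'(2)\omega_N$. Gebelein's inequality gives $\Var\Upsilon\le\omega_N^2$. The Paley--Zygmund inequality then yields $P(\Upsilon\ge c\omega_N)\ge c$, so $\omega_N=O(a(\ep_N))$. By \eqref{compare}, $\omega(\ep_N/2)=O(a(\ep_N))$. Monotonicity, the doubling property of $a$ and \eqref{seq} extend this to $\omega(\ep)=O(a(\ep))$.

\medskip
\emph{Parts (ii) and (iii).} Always $\omega(\ep)\le\ell(A_\ep)$. If $\ell(A_\ep)=O(a(\ep))$, then also $E|\Theta-\gamma|=O(a(\ep_N))$ by \eqref{layers}. For transversal extremes, the part of $A_\ep$ outside a fixed compact interval in $(0,1)$ has measure $O(\ep^2)$. On that interval $\varrho$ is bounded below, so $\ell(A_\ep)\le C(\omega(\ep)+\ep^2)$. This proves (ii) and the sufficiency in (iii).

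Conversely, suppose that $|\phi(s)|\le\eta\sigma^2(s)$ for some $s\in(0,1)$ and $\eta\le1$. Lemma \ref{thick} with $\ep=\eta\sigma(s)$ gives $\omega(2\ep)\ge c\ep^2/\eta$. If $\eta$ can be arbitrarily small, then $\omega(\ep)$ is not $O(\ep^2)$, and (i) excludes tightness.
\end{proof}

The next two proofs use the normalized contribution of an interval $J=[\eta,1-\eta]$ to \eqref{integral}. It equals $\Lambda(B)$, where
$$\Lambda(f)=\Lambda_{n,m}(f)=\frac{\ell\{s\in J:\phi_\lambda(s)<\ep_Nf(s)\}-\ell\{s\in J:\phi_\lambda(s)<0\}}{a_{n,m}}.$$
The functional $\Lambda$ is nondecreasing in $f$, and $\Lambda(0)=0$. Only laws matter now, so we use the same bridge $B$ for all $n,m$.

\begin{proof}[Proof of Theorem \ref{limit}]
Put $a_{n,m}=a_N=a(\ep_N)$. Since $1/L=\lambda(1-\lambda)\ep_N^2$, the normal term in Theorem \ref{transfer} converges to $\kappa Z$. It remains to treat $(\Theta-\gamma)/a_N$ jointly with $B$. We take $\eta$ small and such that $\eta$ and $1-\eta$ are not atoms of $\nu_\pm$.

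Let $f$ be a step function whose jumps avoid the atoms of $\nu_\pm$. Condition (I), regular variation and \eqref{repar} give
\begin{equation}\label{inner}
\Lambda(f)\to\int_J(f^+)^\alpha d\nu_+-\int_J(f^-)^\alpha d\nu_-.
\end{equation}
Approximating $B$ uniformly from above and below by such functions, we see that \eqref{inner} holds a.s.\ for $f=B$. When $\alpha=0$ this uses that a.s.\ $B\ne0$ almost everywhere for $\nu_\pm$, which follows from Fubini's theorem.

Suppose that $0$ satisfies (E1). By \eqref{layers}, \eqref{compare} and dominated convergence,
$$\limsup\frac1{a_N}\int_0^\eta\bar\Phi(|y_N|)\le2\sum_j\bar\Phi(j-1)(2j)^\alpha\cdot\limsup_{\ep\to0}\frac{\ell(A_\ep\cap(0,2\eta))}{a(\ep)}.$$
The right side tends to $0$ with $\eta$. It asymptotically bounds the mean absolute contribution of $(0,\eta)$ to $(\Theta-\gamma)/a_N$. By Fatou's lemma, applied on compact subintervals to each of the two terms in \eqref{inner}, it also bounds $E\int_{(0,\eta)}(B^\pm)^\alpha d\nu_\pm$. So these integrals are finite and become negligible as $\eta\to0$.

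Suppose instead that $0$ satisfies (E2). Then $\nu_\pm$ vanish near $0$. After the substitution $s=a_Ny$, the contribution of $(0,\eta)$ is a.s.
$$\sgn(c_0)\,\ell\Big\{0<y<\frac\eta{a_N}:\ \sgn(c_0)\frac{B(a_Ny)}{\sqrt{a_N}}>k_N(y)\Big\},\qquad k_N(y)=\frac{|\phi_\lambda(a_Ny)|}{\ep_N\sqrt{a_N}}.$$
We use \eqref{repar}, the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT}. They show that $k_N(y)\to|c_0|y^r$ for $y>0$ and that, eventually, $k_N(y)\ge cy^{3/4}$ on $[1,\eta/a_N]$. The values $y>M\ge1$ therefore contribute at most $\int_M^\infty\bar\Phi(cy^{1/4})dy$ in mean. The same estimate holds for $T_0$, which is thus finite.

The extreme $1$ is handled in the same way. The processes
$$B,\qquad B(a_N\,\cdot)/\sqrt{a_N},\qquad B(1-a_N\,\cdot)/\sqrt{a_N}$$
are tight for locally uniform convergence when $a_N\to0$. Their covariances show that they converge jointly to a bridge and two Brownian motions, all independent. A Brownian motion a.s.\ spends zero time on a given curve. Hence the contributions of $0<y\le M$ converge jointly with $B$ and $\Lambda(B)$. Letting $M\to\infty$ and then $\eta\to0$ gives \eqref{law}.
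\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose $\eta$ so that $|\phi|\ge c\sigma^2$ outside $[2\eta,1-2\eta]$. By \eqref{layers} and \eqref{compare}, the complement of $J$ contributes $O_P(1/N)$ to \eqref{integral}. Put $\kappa_{n,m}=\sqrt{\gamma(1-\gamma)/L}/a_{n,m}$. By Theorem \ref{transfer}, the pair $(\Lambda(B)+\kappa_{n,m}Z,B)$ converges in law in $\mathbb R\times C[0,1]$. In particular, $\kappa_{n,m}$ is bounded and $\Lambda(B)$ is tight. The events $\{\min_JB>y\}$ and $\{\max_JB<-y\}$ have positive probability, so $\Lambda(y)$ is bounded for every constant $y$.

Let $f<g$ be continuous on $J$. There is a bounded continuous $\chi\ge0$ on $C[0,1]$ such that $E\chi(B)=1$ and $\chi(B)=0$ unless $f<B<g$ on $J$. The variables $\chi(B)(\Lambda(B)+\kappa_{n,m}Z)$ are bounded in $L^2$, so their means converge. These means lie between $\Lambda(f)$ and $\Lambda(g)$. Hence
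\begin{equation}\label{order}
\limsup\Lambda(f)\le\liminf\Lambda(g)\qquad\text{whenever }f<g\text{ are continuous on }J.
\end{equation}

\emph{Regular variation.} By \eqref{order}, $\Lambda(y)$ converges for all but countably many constants $y$. Put $q(x)=\ell\{s\in J:-x\le\phi(s)<x\}$. By \eqref{repar}, there is a finite nondecreasing function $Q$ on $(0,\infty)$ such that, at its continuity points,
$$\lim\frac{q(\ep_Ny)}{a_{n,m}}=\lim\,[\Lambda(y)-\Lambda(-y)]=Q(y).$$
If $\phi$ has a zero in $J$, then $q(x)\ge cx$ for small $x$. This is so, in particular, when $0<\gamma<1$. Thus $Q\equiv0$ would force both $\Lambda(B)\to0$ and $\kappa_{n,m}\to0$, contrary to our assumption. So $Q\not\equiv0$. Then $q$ is positive, $\phi$ has a zero in $J$, and $q(x)\ge cx$ for small $x$.

Fix $\theta>0$. By \eqref{seq}, we can associate with each $(n,m)$ a term $(n',m')$ of the sequence so that $\ep_{N'}/\ep_N\to\theta$. If $y$ and $\theta y$ are continuity points of $Q$, then
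$$q(\ep_{N'}y)/a_{n,m}\to Q(\theta y),\qquad q(\ep_{N'}y)/a_{n',m'}\to Q(y).$$
Taking $y$ large shows that $a_{n',m'}/a_{n,m}$ has a limit $p(\theta)\in(0,\infty)$. Then $Q(\theta y)=p(\theta)Q(y)$ for all such $y$. The function $p$ is nondecreasing and multiplicative, so $p(\theta)=\theta^\alpha$ and $Q(y)=Q(1)y^\alpha$ for some $\alpha\ge0$. By monotonicity and \eqref{seq}, $q$ is regularly varying with index $\alpha$. The bound $q(x)\ge cx$ gives $\alpha\le1$. We take $a=q/Q(1)$.

\medskip
\emph{The measures.} Let $\mu_\pm$ be the restrictions to $J$ of the measures in (I), formed with $\phi_\lambda$, $\ep_N$ and $a_{n,m}$. The increments of $\Lambda$ on constants are asymptotically bounded by those of $Q$, which is continuous. Hence the total masses $\mu_\pm(J)=\pm\Lambda(\pm1)$ converge. For $t<t'$, choose a continuous $f$ with $I_{(0,t]}\le f\le I_{(0,t']}$ on $J$.

Suppose that $\alpha>0$. For $y>0$,
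$$\mu_+(0,t]\le\Lambda(f),\qquad\Lambda(f+y)\le\mu_+(0,t']+Q(1+y)-Q(1)+Q(y)+o(1).$$
Use \eqref{order} and let $y\to0$. We get $\limsup\mu_+(0,t]\le\liminf\mu_+(0,t']$ for all $t<t'$, so $\mu_+$ converges weakly. The same argument applies to $\mu_-$. By \eqref{repar}, \eqref{seq} and regular variation, the measures in (I) converge as $\ep\to0$. Then $\Lambda(B)$ converges a.s., by \eqref{inner}. Characteristic functions near the origin now show that $\kappa_{n,m}$ converges. This proves (I), and Theorem \ref{limit} identifies the limit.

Suppose that $\alpha=0$. Then $\kappa_{n,m}\to0$, and the measures in (I) give mass $O(\ep/a(\ep))\to0$ to the complement of $J$. Since $Q$ is constant,
$$\mu_+(0,t]-\mu_-(t,1)\le\Lambda(2f-1),\qquad\Lambda(2f-\tfrac12)\le\mu_+(0,t']-\mu_-(t',1)+o(1).$$
Together with \eqref{order} and the convergence of $\mu_-(J)$, this shows that $\mu_++\mu_-$ converges weakly. As before, the convergence extends to $\ep\to0$.

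Conversely, assume this weaker condition with $\alpha=0$. Along any subsequence on which $\mu_\pm$ converge to measures $\nu_\pm$, the proof of \eqref{inner} gives
$$\Lambda(B)\to(\nu_++\nu_-)\{B>0\}-\nu_-(J)\quad\text{a.s.}$$
This limit has the form \eqref{law} and does not depend on the subsequence. Theorem \ref{transfer} completes the proof.
\end{proof}

\subsection{Some examples}

\begin{Ejem}[Regular contact points]\label{regular}
Suppose that $F_G(t_0+h)-t_0-h\sim C|h|^r$ on one side of an inner contact point $t_0$, where $C$ is now a nonzero constant of either sign. If $r>1$, then $\phi(t_0+h)\sim C|h|^r$ on that side. If $r=1$, then $\phi(t_0+h)\sim C|h|/(1\pm\lambda_0C)$, with the plus sign on the right. For $a(\ep)=\ep^{1/r}$ near $0$, this side gives $\nu_{\sgn C}$ an atom at $t_0$. Its mass is $|C|^{-1/r}$ if $r>1$ and $(1\pm\lambda_0C)/|C|$ if $r=1$.

An extremal contact of order $r>1$ satisfies (E2) with $a(\ep)=\ep^{2/(2r-1)}$. With finitely many contacts we use the largest of these gauges, and the contacts with smaller gauges contribute nothing. This recovers \cite[Theorem 1.7]{BCM}, normalized by $N$ instead of $L$, except when all contacts are extremal and of order one.
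\end{Ejem}

Any $1$-Lipschitz function $\phi$ on $[0,1]$ that vanishes at $0$ and $1$ is a contact function. It suffices to take $F(s)=s+(1-\lambda_0)\phi(s)$ and $G(s)=s-\lambda_0\phi(s)$. We specify the next two examples in this way.

\begin{Ejem}[A crossing of infinite order]
Let $\phi(\frac12+h)=\sgn(h)e^{-1/|h|}$ for small $h$, with no other inner zero and with transversal extremes. This is compatible with positive $C^\infty$ densities on $[0,1]$. Condition (I) holds with $a(\ep)=1/\log(1/\ep)$ near $0$, with $\alpha=\kappa=0$, and with $\nu_+=\nu_-$ the unit mass at $\frac12$. Hence
$$\tfrac12(\log N)(\hg-\gamma)\convw\sgn B(\tfrac12).$$
The rate is logarithmic, and the limit takes only two values.
\end{Ejem}

\begin{Ejem}[Cantor contact sets]
Let $\mathcal K\subset(0,1)$ be a self-similar set with disjoint pieces and dimension $d\in(0,1)$. Let $\phi$ be the distance to $\mathcal K\cup\{0,1\}$. Then $\gamma=0$ and $\ell(A_\ep)$ has order $\ep^{1-d}$. By Theorem \ref{rates}, the rate is $N^{-(1-d)/2}$.

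If the logarithms of the contraction ratios do not lie in a lattice, the $\ep$-neighbourhood of $\mathcal K$ has measure asymptotic to $c\ep^{1-d}$; see \cite{Falconer}. Applying this to each scaled copy of $\mathcal K$ shows that (I) holds, with $\nu_+$ a multiple of the Hausdorff measure $\mathcal H^d$ on $\mathcal K$. Therefore
$$N^{(1-d)/2}\,\hg\convw c\int_{\mathcal K}(B^+)^{1-d}\,d\mathcal H^d.$$
For a copy of the middle third Cantor set, the measure of the $\ep$-neighbourhood divided by $\ep^{1-d}$ is asymptotically a nonconstant periodic function of $\log\ep$. So that measure is not regularly varying. By Theorem \ref{converse}, no normalization with $Na_{n,m}\to\infty$ gives a nonzero limit jointly with $D_{n,m}$.
\end{Ejem}

\appendix
\section{Appendix: approximation of a planar quantile process}

We use the following case of Zaitsev's theorem \cite{Z98}; see also \cite[Theorem 2]{Z02}. Fix a centred law on $\mathbb R^2$ with identity covariance and with finite exponential moments near the origin. For every $p\ge1$, a random walk with $p$ steps from this law can be coupled with a standard Gaussian walk so that the maximal distance $\Delta$ between the walks satisfies
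\begin{equation}\label{zaitsev}
Ee^{c\Delta}\le(p+1)^C.
\end{equation}
The constants depend only on the law of the steps.

\begin{Lemm}\label{strong}
For every $K\ge1$ one can define on one probability space a uniform sample of size $K$ with quantile function $\WW$, a Brownian bridge $B$ independent of this sample, and Brownian bridges $B',B''$ independent of each other, with the following property. For $1\le z\le\log K$, with probability at least $1-Ce^{-z}$,
$$|\sqrt K(\WW(t)-t)-B'(t)|+|B(\WW(t))-B''(t)|\le C\frac{z+\log(2+Kt^*)}{\sqrt K}\quad\text{for all }t\in(0,1).$$
\end{Lemm}

\begin{proof}
We may assume that $K$ is large. Put $M=K+1$. Let $S_k$ be the partial sums of i.i.d.\ standard exponential variables, and let $W$ be an independent Brownian motion. The variables $\zeta_{(k)}=S_k/S_M$, $k\le K$, are uniform order statistics, and a random permutation turns them into a sample. Conditionally on $(S_k)$, the process
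$$B(s)=\frac{W(sS_M)-sW(S_M)}{\sqrt{S_M}}$$
is a standard Brownian bridge. Hence it is independent of the sample.

The planar walk $\Sigma_k=(S_k-k,W(S_k))$ has centred i.i.d.\ steps with identity covariance. Their moment generating function, $e^{-x}/(1-x-y^2/2)$, is finite near the origin. Put $p_j=2^{2^j}$ for $j\ge0$. Cut $\{1,\dots,M\}$ at $\lfloor M/2\rfloor$, and at $p_j$ and $M-p_j$ whenever $p_j<M/2$. Apply \eqref{zaitsev} independently on each block. This couples $\Sigma$ with a standard Gaussian walk, which we extend to a planar Brownian motion $\mathbf W$. Set
$$e_k=\Sigma_k-\mathbf W(k),\qquad (B',B'')(t)=\frac{\mathbf W(Mt)-t\mathbf W(M)}{\sqrt M}.$$

Let $\Delta_j$ be the sum of the maximal errors over the first $j+1$ blocks from each end, stopping at the middle. By independence, $Ee^{c\Delta_j}\le\prod_{i\le j}(p_i+1)^{C}$, which is at most a fixed power of $p_j$. Markov's inequality and a union bound show that, with probability at least $1-Ce^{-z}$, we have $\Delta_j\le C(z+\log p_j)$ for all $j$. Since $p_{j+1}=p_j^2$, on this event
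$$|e_k|+|e_M-e_{M-k}|\le C(z+\log(1+k))\quad(k\le M/2),\qquad\max_k|e_k|\le C(z+\log M).$$
Write $\bar k=\min(k,M-k)$. Concavity of the logarithm gives $(\bar k/M)\log(1+M)\le\log(1+\bar k)$, and so
\begin{equation}\label{bridgeerr}
|e_k-(k/M)e_M|\le C(z+\log(1+\bar k)).
\end{equation}

After removing a further event of probability $Ce^{-z}$, we have $\max_k|\mathbf W(k)|\le C\sqrt{zK}$, and therefore $\max_k|\Sigma_k|\le C\sqrt{zK}$. In particular, $S_M/M=1+O(\sqrt{z/K})$. If $(P_k,Q_k)=\Sigma_k-(k/M)\Sigma_M$, then
$$\zeta_{(k)}-\frac kM=\frac{P_k}{S_M},\qquad B(\zeta_{(k)})=\frac{Q_k}{\sqrt{S_M}}-\frac{P_kW(S_M)}{S_M^{3/2}}.$$
It follows that, uniformly in $k$,
$$\big(\sqrt K(\zeta_{(k)}-k/M),\,B(\zeta_{(k)})\big)=(P_k,Q_k)/\sqrt M+O(z/\sqrt K).$$
By \eqref{bridgeerr}, the right side is within $C(z+\log(1+\bar k))/\sqrt K$ of $(B',B'')(k/M)$.

Finally, for $k=\lceil Kt\rceil$ we have $\WW(t)=\zeta_{(k)}$ and $\bar k\le1+Kt^*$. Both $t$ and $k/M$ lie in $[(k-1)/K,k/K]$. The oscillation of a Brownian bridge on this interval exceeds $y/\sqrt K$ with probability at most $Ce^{-y}$. Taking $y=z+2\log\bar k$ and summing over $k$ completes the proof.
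\end{proof}

\end{document}
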